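\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\Bes}{\mathcal{B}_{2,\infty}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bJ}{{\bar J}}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\numberwithin{equation}{section}

\title{Adaptive tests of homogeneity for a Poisson process: elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fromont, Laurent and Reynaud-Bouret bounded from below the separation rates of tests of homogeneity of a Poisson process over classical and weak Besov bodies, and built adaptive tests that attain these bounds. We give short, self-contained proofs of both halves of this result, for the same tests. The exponential inequalities for $U$-statistics are replaced by one stopped martingale, whose conditional variance is an affine function of its current value. The lower bounds come from a single product prior. The upper bound over weak Besov bodies comes from the detection of a single coefficient. These arguments also determine the minimax rate for the smoothness parameters that the original paper left open.
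\end{abstract}

\section{Introduction}

Let $N$ be a Poisson process on $[0,1]$ with mean measure $Ls(x)\,dx$, where $L$ is known and $s\geq0$ is not. Write $\PP_s$ for its distribution, $X_1,\ldots,X_{N_L}$ for its points, and $\calS_0$ for the set of constant functions. The problem is to test $(H_0)$ ``$s\in\calS_0$'' against $(H_1)$ ``$s\notin\calS_0$''. With $d$ the $\LL^2$ distance, the uniform separation rate of a test $\Phi$ over a class $\calS_1$ is
\[
\rho(\Phi,\calS_1,\beta)=\inf\Big\{\rho>0:\ \sup_{s\in\calS_1,\ d(s,\calS_0)>\rho}\PP_s(\Phi=0)\leq\beta\Big\}.
\]
Its infimum over the level $\alpha$ tests is the minimax separation rate $\underline\rho(\calS_1,\alpha,\beta)$ of Baraud \cite{Baraud}.

Ingster and Kutoyants \cite{IK} found the rate of testing for Poisson intensities in Sobolev and Besov balls of known smoothness. Fromont, Laurent and Reynaud-Bouret \cite{FLR} treated intersections of classical and weak Besov bodies. Their main result has two halves: a lower bound (their Theorem~1), and power guarantees for two adaptive tests (their Theorems~2 and~3), which lead to matching rates (their Propositions~1 and~2 and Corollary~1). We reprove these six statements under the same numbers, those of the 2009 arXiv version. One proviso on small weights is needed in Theorem~2, and it is explained after that theorem.

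The upper bounds in \cite{FLR} rest on two exponential inequalities of Houdr\'e and Reynaud-Bouret \cite{HRB}, for $U$-statistics of i.i.d.\ samples and of Poisson processes. These depend in turn on Talagrand-type concentration for suprema. In their later work on the two-sample problem \cite{FLR2}, the same authors control the statistic under the alternative by its variance alone, and we borrow this idea in Lemma~\ref{power}. However, their critical values are bootstrapped, and the bound obtained for them is linear in $\ln(1/\alpha)$. Such a bound does not give the factor $\sqrt{\ln\ln L}$ of \cite{FLR}. The main difficulty is thus a sharp bound for the null quantiles. Our proof differs from the earlier ones in three places.

First, under $(H_0)$ the model selection statistic is a centered count of collisions among balls thrown into boxes. It is a martingale in the number of balls, and its conditional variance is an affine function of the martingale itself. Stopping when it crosses the critical value therefore bounds the variance at no cost. The martingale decomposition is classical (see Hall \cite{Hall}), and the exponential step is that of Freedman \cite{Freedman}. The variance identity appears in Yu and Miao \cite{YM}, who then control it by means of \cite{HRB}. Stopping is what removes the need for that inequality. Skorski \cite{Skorski} studies collision counts by moment methods, but his variance term is too large for our purpose when there are many more balls than boxes.

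Second, a function in a weak Besov body that is far from $\calS_0$ has at least one large Haar coefficient, by the very definition of the body. If the function is bounded, this coefficient lies at a scale that the thresholding test examines. No rearrangement or counting of coefficients is needed.

Third, for the lower bounds we keep the second moment method of Ingster \cite{Ingster} and Baraud \cite{Baraud}, but we put one spike in each of several independent blocks. This is a standard device in sparse estimation (see Johnstone \cite{Johnstone}). The second moment then factorizes. This removes the hypergeometric coupling of \cite{FLR}, and one parametrization replaces its five cases.

Section~\ref{lower} states the lower bounds, Section~\ref{tests} recalls the tests, and Section~\ref{rates} states their separation rates. All proofs are in Section~\ref{proofs}. For simulations of the tests we refer to \cite{FLR}.

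\section{Lower bounds for the minimax separation rates}\label{lower}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $\LL^2([0,1])$. The Haar basis consists of $\phi_0=\one_{[0,1]}$ and
\[
\phi_{(j,k)}(x)=2^{j/2}\psi(2^jx-k),\qquad j\geq0,\quad 0\leq k<2^j,
\]
where $\psi=\one_{[0,1/2[}-\one_{[1/2,1[}$. Put $\alpha_0=\int s$ and $\alpha_\lambda=\langle s,\phi_\lambda\rangle$ for $\lambda=(j,k)$, so that $d^2(s,\calS_0)=\sum_\lambda\alpha_\lambda^2$. For positive $\delta,\gamma,R,R'$, the classical and weak Besov bodies are
\begin{align*}
\Bes^\delta(R)&=\Big\{s\in\LL^2,\ s\geq0:\ \sum_k\alpha_{(j,k)}^2\leq R^22^{-2j\delta}\ \text{ for all }j\geq0\Big\},\\
W_\gamma(R')&=\Big\{s\in\LL^2,\ s\geq0:\ \sum_\lambda\alpha_\lambda^2\one_{\alpha_\lambda^2\leq t}\leq R'^2t^{\frac{2\gamma}{1+2\gamma}}\ \text{ for all }t>0\Big\}.
\end{align*}
Let $\LL^\infty(R'')=\{s:\|s\|_\infty\leq R''\}$, and set throughout
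\[
\calS=\Bes^\delta(R)\cap W_\gamma(R')\cap\LL^\infty(R''),\qquad
\delta_*=\max\Big(\delta,\frac{\gamma}{1+2\gamma}\Big).
\]

\begin{Th}\label{th1}
Let $R,R',R''>0$, and let $\alpha,\beta\in\,]0,1[$ satisfy $\alpha+\beta<1$.

$(i)$ If $\gamma>2\delta_*$, then
\[
\liminf_{L\to\infty}\Big(\frac{L}{\ln L}\Big)^{\frac{\gamma}{1+2\gamma}}\underline\rho(\calS,\alpha,\beta)>0.
\]

$(ii)$ If $\gamma\leq2\delta_*$, then
\[
\liminf_{L\to\infty}L^{\frac{2\delta_*}{1+4\delta_*}}\underline\rho(\calS,\alpha,\beta)>0.
\]
\end{Th}

\emph{Comments.}
\begin{enumerate}
\item The condition $\gamma>2\delta_*$ means $\gamma>\max(2\delta,1/2)$, which is case $(i)$ of \cite[Theorem~1]{FLR}. Case $(ii)$ there is our case $(ii)$ with $\delta_*=\delta$.
\item Case $(iii)$ there is $\delta<\gamma/(1+2\gamma)$ and $\gamma\leq1/2$. It falls under our case $(ii)$, which gives the order $L^{-2\gamma/(1+6\gamma)}\geq L^{-1/4}$. The bound stated in \cite{FLR} is $L^{-1/2}$, and the proof there gives $L^{-1/4}$.
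\item The assumptions $R''\geq2$ and $\alpha+\beta\leq0.59$ of \cite{FLR} are not needed.
\end{enumerate}

\section{The two tests of homogeneity}\label{tests}

For a finite set $\Lambda$ of indices $(j,k)$, define
\[
K_\Lambda(x,y)=\sum_{\lambda\in\Lambda}\phi_\lambda(x)\phi_\lambda(y),\qquad
T_\Lambda=\frac1{L^2}\sum_{l\neq l'}K_\Lambda(X_l,X_{l'}).
\]
Let $s_\Lambda$ be the projection of $s$ onto the span of $\phi_0$ and $\{\phi_\lambda,\lambda\in\Lambda\}$. The statistic $T_\Lambda$ estimates
\begin{equation}\label{theta}
\theta_\Lambda=\sum_{\lambda\in\Lambda}\alpha_\lambda^2=d^2(s,\calS_0)-\|s-s_\Lambda\|^2.
\end{equation}
Let $T^0_{\Lambda,n}$ be the same statistic computed from $n$ i.i.d.\ uniform points $\tilde X_1,\ldots,\tilde X_n$. Under $(H_0)$, these variables have the joint law of the $T_\Lambda$ given $N_L=n$. For $0<u\leq1$, let
\[
q^{(n)}_\Lambda(u)=\inf\big\{t:\ \PP(T^0_{\Lambda,n}>t)<u\big\}
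\]
be the largest $(1-u)$ quantile. It is nonincreasing and left-continuous in $u$, and $\PP(T^0_{\Lambda,n}>q^{(n)}_\Lambda(u))\leq u$.

Both tests of \cite{FLR} use the calibration of Fromont and Laurent \cite{FL}. Given a finite collection $\calC$ of index sets and positive weights with $\sum_{\Lambda\in\calC}w_\Lambda\leq1$, put
\[
u^{(n)}_\alpha=\sup\Big\{u\in\,]0,1[\,:\ \PP\big(\exists\Lambda\in\calC,\ T^0_{\Lambda,n}>q^{(n)}_\Lambda(uw_\Lambda)\big)\leq\alpha\Big\}.
\]
The test $\Phi_\alpha$ rejects when $T_\Lambda>q^{(N_L)}_\Lambda(u^{(N_L)}_\alpha w_\Lambda)$ for some $\Lambda\in\calC$. By left-continuity, the events in the last display increase to the rejection event as $u\uparrow u^{(n)}_\alpha$, so $\Phi_\alpha$ has level $\alpha$. A union bound gives $u^{(n)}_\alpha\geq\alpha$, whence
\begin{equation}\label{accept}
\Phi_\alpha=0\quad\Longrightarrow\quad T_\Lambda\leq q^{(N_L)}_\Lambda(\alpha w_\Lambda)\ \text{ for all }\Lambda\in\calC.
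\end{equation}
Our power bounds use only \eqref{accept}, so they also hold for any other version of the quantiles.

\subsection{The model selection procedure}

For $J\geq1$, let $\Lambda_J=\{(j,k):j<J\}$, $D_J=2^J$ and $s_J=s_{\Lambda_J}$. Fix a finite set $\calJ$ of positive integers and positive numbers $W_J$ with $\sum_{J\in\calJ}e^{-W_J}\leq1$. The test $\Phi^{(1)}_\alpha$ corresponds to $\calC=\{\Lambda_J,J\in\calJ\}$ and $w_{\Lambda_J}=e^{-W_J}$.

\subsection{The thresholding procedure}

Fix $\bJ\geq1$. The test $\Phi^{(2)}_\alpha$ corresponds to the collection of singletons $\{(j,k)\}\subset\Lambda_\bJ$, with weights $1/(2^j\bJ)$.

\section{Uniform separation rates}\label{rates}

In this section $\alpha,\beta\in\,]0,1[$ are arbitrary, and $C(\cdots)$ denotes a positive constant depending only on its arguments.

\subsection{Rates of the first procedure}

\begin{Th}\label{th2}
Let $s$ be bounded and put $x_J=W_J+\ln(3/\alpha)$. Then $\PP_s(\Phi^{(1)}_\alpha=0)\leq\beta$ whenever
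\begin{multline}\label{oracle1}
d^2(s,\calS_0)>\min_{J\in\calJ}\bigg\{\|s-s_J\|^2+\frac{12\|s\|_\infty\sqrt{D_J}}{\beta L}\\
+\frac{24\alpha_0\big(\sqrt{D_Jx_J}+8x_J\big)}{\beta L}+\frac{60D_Jx_J^2}{L^2}\bigg\}.
\end{multline}
\end{Th}

\emph{Comment.} In \cite[Theorem~2]{FLR}, the terms that follow $\|s-s_J\|^2$ are
\[
C_1(\|s\|_\infty,\beta)\frac{\sqrt{D_J}}L+C_2(\beta)\frac{D_J}{L^2}+C_3(\alpha,\beta)\alpha_0\frac{\sqrt{D_JW_J}+W_J}L+C_4(\alpha)\frac{D_JW_J^2}{L^2}.
\]
If the $W_J$ are at least $\ln2$, as in all the applications in \cite{FLR}, then $x_J\leq C(\alpha)W_J$ and Theorem~\ref{th2} gives exactly this form. For arbitrary positive $W_J$ it gives this form with $C_1$ and $C_2$ depending on $\alpha$ too, because $\alpha_0\leq\|s\|_\infty$.

Some such proviso is necessary. Take $\calJ=\{1\}$ and let $W_1\to0$. The condition of \cite{FLR} then becomes independent of $\alpha$, and it holds for $s=1+\phi_{(0,0)}/2$ and a fixed large $L$. But $\PP_s\ll\PP_1$, so the power at $s$ of a level $\alpha$ test tends to $0$ with $\alpha$.

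\begin{Prop}\label{prop1}
Assume $\ell=\ln\ln L\geq1$, and take $\calJ=\{1,\ldots,\lfloor\log_2(L^2/\ell^3)\rfloor\}$ and $W_J=\ln|\calJ|$. If $s\in\Bes^\delta(R)\cap\LL^\infty(R'')$ satisfies
\[
d^2(s,\calS_0)>C(\alpha,\beta,R'',\delta)\bigg(R^{\frac2{1+4\delta}}\Big(\frac{\sqrt\ell}{L}\Big)^{\frac{4\delta}{1+4\delta}}+R^2\Big(\frac{\ell^3}{L^2}\Big)^{2\delta}+\frac\ell L\bigg),
\]
then $\PP_s(\Phi^{(1)}_\alpha=0)\leq\beta$. Consequently, for $L>L_0(\delta)$,
\[
\rho\big(\Phi^{(1)}_\alpha,\Bes^\delta(R)\cap\LL^\infty(R''),\beta\big)\leq C(\alpha,\beta,R,R'',\delta)\Big(\frac{\sqrt{\ln\ln L}}{L}\Big)^{\frac{2\delta}{1+4\delta}}.
\]
\end{Prop}

\subsection{Rates of the second procedure}

\begin{Th}\label{th3}
Let $s$ be bounded and put $y=\ln(3\cdot2^\bJ\bJ/\alpha)$. Then $\PP_s(\Phi^{(2)}_\alpha=0)\leq\beta$ whenever
\[
d^2(s,\calS_0)>\min_{\Lambda\subset\Lambda_\bJ}\bigg\{\|s-s_\Lambda\|^2+\frac{12\|s\|_\infty\sqrt{|\Lambda|}}{\beta L}+\frac{16\alpha_0|\Lambda|y}{\beta L}+\frac{8|\Lambda|2^\bJ y^2}{L^2}\bigg\}.
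\]
\end{Th}

\begin{Prop}\label{prop2}
Assume $\ln L\geq1$ and take $\bJ=\lfloor\log_2(L/\ln L)\rfloor$. Then
\[
\rho\big(\Phi^{(2)}_\alpha,W_\gamma(R')\cap\LL^\infty(R''),\beta\big)\leq C(\alpha,\beta,R'')\,R'\Big(\frac{\ln L}{L}\Big)^{\frac\gamma{1+2\gamma}}.
\]
\end{Prop}

\emph{Comments.}
\begin{enumerate}
\item Since $y\leq C(\alpha)\ln(2^\bJ\bJ)$ and the model indexed by $\Lambda$ has dimension $|\Lambda|+1$, Theorem~\ref{th3} implies \cite[Theorem~3]{FLR}. The terms $2^{\bJ/2}L^{-3/2}$ and $2^\bJ L^{-2}$ found there are not needed.
\item Proposition~\ref{prop2} implies both assertions of \cite[Proposition~2]{FLR}. It keeps only one of the four terms of the condition there, and it does not assume that $s$ lies in a classical Besov body.
\end{enumerate}

\subsection{Rates of the combined procedure}

\begin{Cor}\label{cor}
Assume $\ln\ln L\geq1$. With the choices of Propositions~\ref{prop1} and~\ref{prop2}, the test $\Phi^{(3)}_\alpha=\max(\Phi^{(1)}_{\alpha/2},\Phi^{(2)}_{\alpha/2})$ has level $\alpha$, and the following hold for all $\delta,\gamma>0$.

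$(i)$ For $L>L_0(\delta)$,
\[
\rho(\Phi^{(3)}_\alpha,\calS,\beta)\leq C(\alpha,\beta,R,R'',\delta)\big(\sqrt{\ln\ln L}/L\big)^{\frac{2\delta}{1+4\delta}}.
\]
This remains true with $\delta_*$ in place of $\delta$, the constant then depending also on $R'$ and $\gamma$.

$(ii)$ We have $\rho(\Phi^{(3)}_\alpha,\calS,\beta)\leq C(\alpha,\beta,R'')R'(\ln L/L)^{\frac\gamma{1+2\gamma}}$.

$(iii)$ If $\alpha+\beta<1$, both lower bounds of Theorem~\ref{th1} give the exact order of $\underline\rho(\calS,\alpha,\beta)$.
\end{Cor}

\emph{Comment.} Thus $\Phi^{(3)}_\alpha$ is adaptive for every pair $(\delta,\gamma)$, with no loss if $\gamma>2\delta_*$ and with a loss of at most a power of $\ln\ln L$ otherwise. In \cite{FLR} this is obtained for $\delta\geq\gamma/(1+2\gamma)$.

\section{Proofs}\label{proofs}

The number $N_L$ is Poisson with mean $L\alpha_0$, and given $N_L$ the points are i.i.d.\ with density $s/\alpha_0$. Conditioning on $N_L$ gives the textbook formulas (see \cite{LP}), for bounded $g$,
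\begin{align}
\EE_s\prod_l\big(1+g(X_l)\big)&=\exp\Big(L\int gs\Big),\label{product}\\
\EE_s\sum_{l_1,\ldots,l_p\text{ distinct}}g(X_{l_1},\ldots,X_{l_p})&=L^p\int g(x_1,\ldots,x_p)\prod_{i=1}^ps(x_i)\,dx_i.\label{factorial}
\end{align}
It also shows that if $\int s=\kappa>0$, then $\PP_s$ has density $\prod_l(s(X_l)/\kappa)$ with respect to $\PP_\kappa$. We use no other property of Poisson processes.

\subsection{Proof of Theorem \ref{th1}}

\emph{The prior.} Let $\kappa=R''/2$, let $D\leq M=2^J$ be powers of two, and let $0<a\leq\kappa/\sqrt M$. Split $\{0,\ldots,M-1\}$ into $D$ blocks of equal size. Draw a uniform index $k_i$ in block $i$ and a uniform sign $\xi_i$, all independently, and put
\[
f=a\sum_{i=1}^D\xi_i\phi_{(J,k_i)}.
\]
Then $0\leq\kappa+f\leq R''$ and $d(\kappa+f,\calS_0)=a\sqrt D$. Let $Z_f=\prod_l(1+f(X_l)/\kappa)$ be the likelihood ratio, and let $Z$ be its average over $f$.

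If $f'$ is an independent copy of $f$, then \eqref{product} gives $\EE_\kappa[Z_fZ_{f'}]=\exp(L\langle f,f'\rangle/\kappa)$. Moreover $\langle f,f'\rangle=a^2\sum_i\xi_i\xi_i'\one_{k_i=k_i'}$ is a sum of independent terms. Hence
\[
\EE_\kappa Z^2=\Big(1+\frac DM(\cosh z-1)\Big)^D\leq e^\eta,
\quad\text{where}\quad z=\frac{La^2}\kappa,\quad\eta=\frac{D^2}M(\cosh z-1).
\]
The average power of a level $\alpha$ test $\Phi$ is $\EE_\kappa[\Phi Z]\leq\alpha+\EE_\kappa|Z-1|\leq\alpha+\sqrt{e^\eta-1}$. This is less than $1-\beta$ if $\eta<\eta_0=\ln(1+(1-\alpha-\beta)^2)$. Therefore $\underline\rho(\calS,\alpha,\beta)\geq a\sqrt D$, provided that $\eta<\eta_0$ and that every $\kappa+f$ lies in $\calS$.

\medskip
\emph{The parameters.} Put $\gamma_*=\max(\gamma,\delta_*)$. By the definition of $\delta_*$,
\[
1/\gamma_*\leq1/\delta_*\leq2+1/\gamma_*.
\]
For $v\geq1$ and $\varepsilon>0$, define the powers of two $M,D$ and the amplitude $a$ by
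\[
v^{1/\delta_*}\leq M<2v^{1/\delta_*},\qquad v^{1/\gamma_*}\leq D<2v^{1/\gamma_*},\qquad a\sqrt D=\varepsilon/v.
\]
Then $D\leq M$, and
\[
a^2M\leq2\varepsilon^2,\qquad Da^2M^{2\delta}\leq4^{\delta_*}\varepsilon^2,\qquad D^{1+2\gamma}a^2\leq4^{\gamma_*}\varepsilon^2.
\]
For $\varepsilon$ small enough, independently of $v$, these three quantities are at most $\kappa^2$, $R^2$ and $R'^{2(1+2\gamma)}$ respectively. The first bound is our requirement on $a$, and the second says that $\kappa+f\in\Bes^\delta(R)$. The third is the inequality defining $W_\gamma(R')$ at $t=a^2$. This is the only value to check, since the sum in that definition is $0$ for $t<a^2$ and $Da^2$ for $t\geq a^2$.

So $\underline\rho(\calS,\alpha,\beta)\geq\varepsilon/v$ as soon as $\eta<\eta_0$, and it remains to choose $v$. Note that $z=\varepsilon^2L/(\kappa v^2D)$.

\medskip
\emph{Case $(i)$.} Here $\gamma_*=\gamma$. Take $v=(L/\ln L)^{\gamma/(1+2\gamma)}$. Then $v^2D\geq L/\ln L$, so $z\leq(\varepsilon^2/\kappa)\ln L$ and
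\[
\eta\leq4v^{2/\gamma-1/\delta_*}L^{\varepsilon^2/\kappa}.
\]
Since $2/\gamma<1/\delta_*$, this tends to $0$ as $L\to\infty$ for a small fixed $\varepsilon$.

\medskip
\emph{Case $(ii)$.} Here $\gamma_*\leq2\delta_*$, so $D\geq v^{1/(2\delta_*)}$. Take $v=L^{2\delta_*/(1+4\delta_*)}$. Then $z=\varepsilon^2v^{1/(2\delta_*)}/(\kappa D)\leq\varepsilon^2/\kappa$. For small $\varepsilon$ we have $z\leq1$, so $\cosh z-1\leq z^2$ and
\[
\eta\leq D^2z^2/M\leq\varepsilon^4/\kappa^2<\eta_0.
\]
This proves Theorem~\ref{th1}.\qed

\subsection{Proofs of Theorem \ref{th2} and Theorem \ref{th3}}

\subsubsection{Two lemmas}

\begin{Lemma}\label{power}
Let $s$ be bounded, let $\Lambda$ be finite and nonempty, and let $A,B\geq0$. Then $\PP_s(L^2T_\Lambda\leq AN_L+B)\leq\beta$ whenever
\[
\theta_\Lambda>\frac{12\|s\|_\infty\sqrt{|\Lambda|}}{\beta L}+\frac{4\alpha_0A}{\beta L}+\frac{2B}{L^2}.
\]
\end{Lemma}

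\begin{proof}
By \eqref{factorial}, $\EE_sT_\Lambda=\theta_\Lambda$. Expand $T_\Lambda^2$ according to whether the two pairs of points share zero, one or two points. Applying \eqref{factorial} again, and then orthonormality, we get
\begin{align*}
\operatorname{Var}_sT_\Lambda&=\frac4L\int\Big(\sum_{\lambda\in\Lambda}\alpha_\lambda\phi_\lambda\Big)^2s+\frac2{L^2}\iint K_\Lambda^2(x,y)s(x)s(y)\,dx\,dy\\
&\leq\frac{4\|s\|_\infty\theta_\Lambda}L+\frac{2\|s\|_\infty^2|\Lambda|}{L^2}.
\end{align*}
By Chebyshev's inequality and $\sqrt{8\theta h}\leq\theta/2+4h$, with probability at least $1-\beta/2$,
\[
T_\Lambda\geq\theta_\Lambda-\sqrt{\frac{8\|s\|_\infty\theta_\Lambda}{\beta L}}-\frac{2\|s\|_\infty\sqrt{|\Lambda|}}{\sqrt\beta L}\geq\frac{\theta_\Lambda}2-\frac{6\|s\|_\infty\sqrt{|\Lambda|}}{\beta L}.
\]
By Markov's inequality, $N_L\leq2\alpha_0L/\beta$ with probability at least $1-\beta/2$. When both events occur, the assumption gives $L^2T_\Lambda>AN_L+B$.
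\end{proof}

The next lemma takes the place of the inequalities of \cite{HRB}. Its proof uses the following consequence of $e^z\leq1+z+z^2$ for $z\leq1$:
\begin{equation}\label{mgf}
\text{if }V\leq1\text{ and }\EE V=0,\text{ then }\EE e^V\leq\exp(\EE V^2).
\end{equation}

\begin{Lemma}\label{quantiles}
Let $0<u\leq1$ and $x=\ln(3/u)$. For all $n\geq0$, $J\geq1$ and $\lambda=(j,k)$,
\begin{align}
L^2q^{(n)}_{\Lambda_J}(u)&\leq6n\sqrt{D_Jx}+48nx+30D_Jx^2,\label{qJ}\\
L^2q^{(n)}_{\{\lambda\}}(u)&\leq4nx+4\cdot2^jx^2.\label{qlambda}
\end{align}
\end{Lemma}

\begin{proof}
Note that $x\geq1$ and $2e^{-x}<u$. It therefore suffices to show that $L^2T^0_{\Lambda,n}$ exceeds the stated bound with probability at most $2e^{-x}$.

\medskip
\emph{Proof of \eqref{qlambda}.} Let $S=\sum_{l=1}^n\phi_\lambda(\tilde X_l)$ and $h=(n/x+2^j)^{1/2}$. The summands are centered, have variance $1$, and are bounded by $h$ in absolute value. By \eqref{mgf}, $\EE e^{\pm S/h}\leq e^{n/h^2}\leq e^x$, so $\PP(|S|>2xh)\leq2e^{-x}$. Since $L^2T^0_{\{\lambda\},n}\leq S^2$, this proves \eqref{qlambda}.

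\medskip
\emph{Proof of \eqref{qJ}.} Write $D=D_J$ and cut $[0,1[$ into $D$ equal cells. Let $Y_l$ be the cell containing $\tilde X_l$, let $\calF_m=\sigma(Y_1,\ldots,Y_m)$, and let $\nu_c(m)$ be the number of $l\leq m$ with $Y_l=c$. The function $\phi_0$ and the $\phi_\lambda$, $\lambda\in\Lambda_J$, span the same space as the indicators of the cells. Comparing the two expressions of the projection kernel gives $K_{\Lambda_J}(\tilde X_l,\tilde X_{l'})=D\one_{Y_l=Y_{l'}}-1$. Hence $L^2T^0_{\Lambda_J,n}=2U_n$, where
\[
2U_m=\sum_{l\neq l'\leq m}\big(D\one_{Y_l=Y_{l'}}-1\big)=D\sum_c\nu_c(m)^2-m^2-(D-1)m.
\]
The increment $\Delta_m=U_{m+1}-U_m$ equals $D\nu_{Y_{m+1}}(m)-m$. As $Y_{m+1}$ is uniform and independent of $\calF_m$, we have $\EE[\Delta_m|\calF_m]=0$ and
\begin{equation}\label{key}
\EE[\Delta_m^2|\calF_m]=D\sum_c\nu_c(m)^2-m^2=2U_m+(D-1)m.
\end{equation}
Set
\[
b=\frac{8n}D+\frac n{\sqrt{Dx}}+5x,\qquad t=3xDb.
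\]
The right-hand side of \eqref{qJ} is $2t$, and
\begin{equation}\label{b}
\frac n{Db}\leq\frac18,\qquad\frac{n^2}{Db^2}\leq x,\qquad b\geq5x.
\end{equation}

We first bound the probability that some cell is overloaded. Let $p=\lfloor b\rfloor+1$. A union bound, \eqref{b} and $e^2<8$ give
\begin{align*}
\PP\Big(\max_c\nu_c(n)>b\Big)&\leq D\binom npD^{-p}\leq\frac{e^2n^2}{Dp^2}\Big(\frac{en}{Dp}\Big)^{p-2}\\
&\leq xe^{4-5x}\leq e^{-x},
\end{align*}
where the last step uses $x\leq e^{x-1}$ and $x\geq1$.

Now let $\tau$ be the first $m\leq n$ such that $U_m>t$ or $\max_c\nu_c(m)>b$, with $\tau=n$ if there is none. On $\{m<\tau\}$ we have $\Delta_m\leq Db$, and \eqref{key} gives $\EE[\Delta_m^2|\calF_m]\leq2t+Dn$. Apply \eqref{mgf} conditionally on $\calF_m$ to $\Delta_m\one_{m<\tau}/(Db)$, for $m=n-1,\ldots,0$. With \eqref{b}, this yields
\[
\EE\exp\Big(\frac{U_\tau}{Db}\Big)\leq\exp\Big(\frac{n(2t+Dn)}{D^2b^2}\Big)=\exp\Big(\frac{6xn}{Db}+\frac{n^2}{Db^2}\Big)\leq e^{2x}.
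\]
Since $t/(Db)=3x$, it follows that $\PP(U_\tau>t)\leq e^{-x}$. Finally, the loads $\nu_c(m)$ increase with $m$. So if $U_n>t$ and $\max_c\nu_c(n)\leq b$, then $U_\tau>t$. Hence $\PP(U_n>t)\leq2e^{-x}$.
\end{proof}

\subsubsection{Proof of Theorem \ref{th2}}

Let $J$ attain the minimum in \eqref{oracle1}. If $\Phi^{(1)}_\alpha=0$, then \eqref{accept} and \eqref{qJ} give $L^2T_{\Lambda_J}\leq AN_L+B$, with $A=6\sqrt{D_Jx_J}+48x_J$ and $B=30D_Jx_J^2$. By \eqref{theta} and $|\Lambda_J|\leq D_J$, condition \eqref{oracle1} implies the assumption of Lemma~\ref{power}.\qed

\subsubsection{Proof of Theorem \ref{th3}}

Let $\Lambda$ attain the minimum. It is nonempty, because the inequality is strict. If $\Phi^{(2)}_\alpha=0$, summing \eqref{accept} and \eqref{qlambda} over $\lambda\in\Lambda$ gives $L^2T_\Lambda\leq AN_L+B$, with $A=4|\Lambda|y$ and $B=4|\Lambda|2^\bJ y^2$. Conclude by \eqref{theta} and Lemma~\ref{power}.\qed

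\subsection{Proof of Proposition \ref{prop1}}

Put $H=L^2/\ell^3$. Since $1\leq\ell^3\leq L$, we have $2\leq|\calJ|\leq3\ln L$, and so $x_J\leq C(\alpha)\ell$. For $J\in\calJ$, the bound $D_J\leq H$ gives $D_J\ell^2/L^2\leq\sqrt{D_J\ell}/L$. Also $\|s-s_J\|^2\leq R^2D_J^{-2\delta}/(1-4^{-\delta})$. The expression in braces in \eqref{oracle1} is therefore at most
\[
C(\alpha,\beta,R'',\delta)\Big(R^2D_J^{-2\delta}+\frac{\sqrt{D_J\ell}}L+\frac\ell L\Big).
\]
The number $D_*=(R^4L^2/\ell)^{1/(1+4\delta)}$ satisfies
\[
R^2D_*^{-2\delta}=\frac{\sqrt{D_*\ell}}L=R^{\frac2{1+4\delta}}\Big(\frac{\sqrt\ell}L\Big)^{\frac{4\delta}{1+4\delta}}.
\]
Take for $D_J$ the largest power of two not exceeding $\max(2,\min(D_*,H))$. Then $J\in\calJ$, and
\[
D_J^{-2\delta}\leq4^\delta\big(D_*^{-2\delta}+H^{-2\delta}\big),\qquad\sqrt{D_J}\leq\sqrt2+\sqrt{D_*}.
\]
This gives the first assertion. The second follows because $H^{-2\delta}$ and $\ell/L$ are at most $(\sqrt\ell/L)^{4\delta/(1+4\delta)}$ for $L>L_0(\delta)$.\qed

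\subsection{Proof of Proposition \ref{prop2}}

Let $s\in W_\gamma(R')\cap\LL^\infty(R'')$. We have $2^\bJ\leq L/\ln L$ and $y\leq C(\alpha)\ln L$. Apply Theorem~\ref{th3} with a singleton $\Lambda$, and use \eqref{theta}. This shows that $\PP_s(\Phi^{(2)}_\alpha=0)\leq\beta$ as soon as some $\lambda\in\Lambda_\bJ$ satisfies
\[
\alpha_\lambda^2>t:=C(\alpha,\beta,R'')\frac{\ln L}L.
\]
We may take the constant to be at least $\max(1,2R''^2)$. Since $\int|\phi_{(j,k)}|=2^{-j/2}$,
\begin{equation}\label{small}
\alpha_{(j,k)}^2\leq R''^22^{-j}.
\end{equation}
As $2^{-\bJ}\leq2\ln L/L$, this gives $\alpha_\lambda^2\leq t$ for every $\lambda\notin\Lambda_\bJ$. So if $\PP_s(\Phi^{(2)}_\alpha=0)>\beta$, then $\alpha_\lambda^2\leq t$ for \emph{all} $\lambda$, and the definition of $W_\gamma(R')$ yields
\[
d^2(s,\calS_0)=\sum_\lambda\alpha_\lambda^2\one_{\alpha_\lambda^2\leq t}\leq R'^2t^{\frac{2\gamma}{1+2\gamma}}\leq C(\alpha,\beta,R'')R'^2\Big(\frac{\ln L}L\Big)^{\frac{2\gamma}{1+2\gamma}}.
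\]
This proves the proposition.\qed

\subsection{Proof of Corollary \ref{cor}}

The test $\Phi^{(3)}_\alpha$ has level $\alpha$ by a union bound, and it rejects whenever one of its components does. So $(ii)$ and the first part of $(i)$ follow from Propositions~\ref{prop1} and~\ref{prop2}.

By \eqref{small}, taking $t=R''^22^{-j}$ in the definition of $W_\gamma(R')$ shows that
\[
W_\gamma(R')\cap\LL^\infty(R'')\subset\Bes^{\gamma/(1+2\gamma)}\big(R'R''^{\frac{2\gamma}{1+2\gamma}}\big).
\]
Hence $\calS\subset\Bes^{\delta_*}(R_*)$ for some $R_*=R_*(R,R',R'',\gamma)$, and Proposition~\ref{prop1} gives the second part of $(i)$.

For $(iii)$, the bound in $(ii)$ matches Theorem~\ref{th1}$(i)$. To match Theorem~\ref{th1}$(ii)$, apply Theorem~\ref{th2} with $\calJ=\{J\}$, $W_J=1$ and $D_J$ of order $L^{2/(1+4\delta_*)}$. Uniformly over $\calS$, the right-hand side of \eqref{oracle1} is then
\[
O\big(D_J^{-2\delta_*}+\sqrt{D_J}/L+D_J/L^2\big)=O\big(L^{-4\delta_*/(1+4\delta_*)}\big),
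\]
as required.\qed

\end{document}
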